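\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathbf e}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The classification of meromorphic 2-reflective modular forms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang classified the even lattices of signature $(n,2)$, $n\geq 8$, which carry a holomorphic 2-reflective modular form. We classify the forms themselves, up to powers, for $n\geq 7$, allowing poles and arbitrary subgroups of finite index. Exactly 22 maximal even lattices carry such forms. Four of them, one of signature $(14,2)$, carry only forms of weight zero. For every $n\geq4$ we prove that a power of any meromorphic 2-reflective form on a maximal lattice $M$ is a product of Borcherds products on the lattices $M(N)$ with $N(n-2)\leq 24$. This bound is attained whenever $n-2$ divides $24$.
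\end{abstract}

\maketitle

\section{Introduction}
A modular form on an even lattice $M$ of signature $(n,2)$ is called 2-reflective if its divisor is supported on the mirrors $r^\perp$ of the roots, that is, of the vectors $r\in M$ with $(r,r)=2$. The basic example is the Borcherds form $\Phi_{12}$ in signature $(26,2)$. Such forms occur as denominators of Lorentzian Kac--Moody algebras and as equations for discriminants in moduli spaces of K3 surfaces (see \cite{Bor98, GN18}).

Ma \cite{Ma17} proved that only finitely many lattices with $n\geq7$ have a holomorphic 2-reflective form. Wang \cite{Wan24} determined these lattices for $n\geq14$, and also those of type $2U\oplus L$ where $L$ has roots. He then completed the list for $n\geq8$ in \cite{Wan23}. Recently Li and Wang \cite{LW26} proved the finiteness of holomorphic reflective forms with bounded multiplicities, for all arithmetic groups.

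Wang's classifications begin by replacing a form with the product of its translates, which is modular for the stable orthogonal group. This suffices to classify lattices in the holomorphic case, but it loses the forms of higher level, and it can turn a meromorphic form into a constant. In this paper we remove both the holomorphy and the restriction on the group.

Let $\cR(M)$ be the multiplicative group, modulo constants, of non-zero meromorphic 2-reflective forms of any integral weight and any character, for all finite-index subgroups of $\Orth^+(M)$. An element $F$ is determined by the function $m_F(r)=\operatorname{ord}_{r^\perp}F$ on the roots. Let $W(M)$ be the complex span of these functions. If $M_0$ is an even overlattice of $M$, then $\cR(M)$ consists of those $F\in\cR(M_0)$ for which $m_F$ vanishes outside $M$. It is therefore enough to treat maximal even lattices.

For a root $r$ write $(r,M)=\dv(r)\ZZ$ and $r^*=r/\dv(r)$. A function on the roots is \emph{defined modulo $N$} if it depends only on the class of $r^*$ in $M^\vee/NM$. It has \emph{conductor $N$} if moreover, for every prime $p\mid N$, its values on the classes modulo $N$ inside any one class modulo $N/p$ add up to zero. Let $W_N(M)\subset W(M)$ be the subspace of conductor $N$, and let $w_N$ be its dimension.

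\begin{theorem}\label{th:main}
Let $M$ be a maximal even lattice of signature $(n,2)$ with $n\geq7$. Then $\cR(M)$ is non-trivial if and only if $M\cong 2U\oplus L$ for one of the $22$ lattices $L$ below. The group $\cR(M)$ is free abelian of rank $w_1+w_2+w_3+w_4$.
\[
\begin{array}{r|l|c|cccc|r}
n&L&k&w_1&w_2&w_3&w_4&\text{\rm rank}\\ \hline
26&3E_8&12&1&0&0&0&1\\
19&2E_8\oplus A_1&75&1&0&0&0&1\\
18&2E_8&132&1&0&0&0&1\\
14&E_8\oplus D_4&-&0&2795&0&0&2795\\
12&E_8\oplus2A_1&138&1&0&0&0&1\\
11&E_8\oplus A_1&195&1&2079&0&0&2080\\
10&E_8&252&1&1364&22022&0&23387\\ \hline
9&E_7&165&1&527&0&0&528\\
9&D_7&114&1&0&0&0&1\\
9&E_6\oplus A_1&99&1&0&2420&0&2421\\ \hline
8&E_6&120&1&187&1599&0&1787\\
8&D_6&102&1&135&0&5355&5491\\
8&A_6&75&1&0&0&0&1\\
8&D_5\oplus A_1&75&1&0&0&0&1\\
8&2A_2\oplus2A_1&-&0&0&260&0&260\\ \hline
7&D_5&88&1&51&0&0&52\\
7&A_5&69&1&0&0&0&1\\
7&D_4\oplus A_1&63&1&62&0&1260&1323\\
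7&A_4\oplus A_1&55&1&0&0&0&1\\
7&2A_2\oplus A_1&39&1&0&168&0&169\\
7&A_2\oplus3A_1&-&0&0&260&0&260\\
7&L_{12}&-&0&0&260&0&260
\end{array}
\]
Here $L_{12}$ is the orthogonal complement of a vector of norm $4$ in $E_6$. When $w_1=1$, the space $W_1$ comes from a holomorphic form of weight $k$ which vanishes on every mirror. The forms of conductor $N>1$ have weight zero.
\end{theorem}

The spaces $W_N$ are described explicitly in \S\ref{sec:class} in terms of finite Fourier transforms. The holomorphic forms in the column $w_1$ are those of \cite{GN18, Wan24}. On these $18$ lattices every element of $\cR(M)$ is a quotient of two holomorphic 2-reflective forms, so the theorem also gives new holomorphic forms.

\begin{corollary}\label{cor:12}
Let $F$ be a non-constant meromorphic $2$-reflective form on an arbitrary even lattice $M$ of signature $(n,2)$ with $n\geq12$. Then one of the following holds.
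\begin{itemize}
\item[(a)] $M\cong2U\oplus L$ with $L=3E_8$, $2E_8\oplus A_1$, $2E_8$ or $E_8\oplus2A_1$, and up to a constant $F$ is an integral power of the holomorphic form of weight $12$, $75$, $132$ or $138$.
\item[(b)] $n=14$, $M\subset 2U\oplus E_8\oplus D_4$, and $F$ has weight zero.
\end{itemize}
\end{corollary}

Wang remarks in \cite[\S9]{Wan24}, working with the stable orthogonal group, that his list for $n\geq14$ does not change when poles are allowed. Case (b) shows that it does change for smaller groups.

The main step towards Theorem \ref{th:main} is the following bound. For $N=1$ it is the familiar inequality $n\leq26$.

\begin{theorem}\label{th:conductor}
Let $M$ be a maximal even lattice of signature $(n,2)$ with $n\geq4$. Then
\[
W(M)=\bigoplus_{N(n-2)\leq24}W_N(M),
\]
and $W_N(M)$ is spanned by the divisors of Borcherds products on $M(N)$. If $N(n-2)=24$, then $W_N(M)\neq0$ for some $M$.
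\end{theorem}

The proofs use two tools. The first is Bruinier's approach to the converse theorem \cite{Bru02, Bru14}. The Kudla--Millson lift need not be injective on $M(N)$, but we show that its kernel imposes no condition on divisors of conductor $N$. This produces an input form with a pole of order at most $1/N$, to which we apply Mason's Wronskian argument \cite{Mas07}. The second tool is an eigenvalue equation in local densities which characterizes $W(M)$. It expresses the weight formula of \cite{Bru04, Kud03} for the quasi pull-back to each mirror, and it is a geometric counterpart of the inner product formula in \cite{BF10}. For conductor one we reduce to Wang's theorem. We note that forms of level two on $2U\oplus E_8$ were studied in \cite{FS07}.

In \S\ref{sec:lattices} we fix notation for lattices and Weil representations. The eigenvalue equation is proved in \S\ref{sec:forms}, Theorem \ref{th:conductor} in \S\ref{sec:conductor}, and Theorem \ref{th:main} in \S\ref{sec:class}. In \S\ref{sec:open} we state what is left open.

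\section{Lattices and discriminant forms}\label{sec:lattices}
From now on $M$ is a maximal even lattice of signature $(n,2)$ with $n\geq4$. We put $Q(x)=(x,x)/2$, $M_p=M\otimes\ZZ_p$ and $\ee(t)=e^{2\pi it}$. The following facts are standard (see \cite{Nik80}).

The discriminant form $G=M^\vee/M$ is anisotropic and has signature $n-2$ modulo $8$. Together with $n$ it determines $M$. For odd $p$ its $p$-part $G_p$ is an $\FF_p$-space of dimension at most two. A discriminant form of odd order $\delta$ has signature $\delta-1$ modulo $4$. We name a discriminant form after a definite lattice which realizes it, so that its signature is the rank of that lattice. Then $G_2$ is one of the sixteen forms
\[
0,\qquad jA_1,\ \ jE_7\quad(j=1,2,3),\qquad D_4,\qquad D_j,\ \ D_j\oplus A_1\quad(j=1,3,5,7),
\]
where $D_1=\langle4\rangle$, $D_3=A_3$ and $3E_7\cong D_4\oplus A_1$. In the symbol $D_j$ the index $j$ is always odd.

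If $\dv(r)=2$, then $\ZZ r$ is an orthogonal summand of $M$ and we call $r^*$ a \emph{half root}. The classes of half roots are the $\mu\in G$ of order two with $Q(\mu)=1/4$. There are $j$ of them for $G_2=jA_1$, one for $D_4\oplus A_1$ and for $D_j\oplus A_1$, and none otherwise.

The Weil representation of $\Mp_2(\ZZ)$ acts on the functions on a discriminant form. Up to scalars it is generated by the unitary Fourier transform $S$ and by the multiplication $T$ by $\ee$ of the quadratic form. The discriminant form of $M(N)$ is $M^\vee/NM$ with the form $Q/N$. An \emph{input} on $M(N)$ is a weakly holomorphic modular form of weight $1-n/2$ for the dual Weil representation. Its component at $v$ has exponents in $-Q(v)/N+\ZZ$. We will use that an irreducible representation of $\Mp_2(\ZZ)$ of dimension at most two is determined by the eigenvalues of $T$.

\begin{lemma}\label{lem:finite}
Let $H$ be a non-degenerate quadratic space over $\FF_p$ with $\sum_{x\in H}\ee(Q(x)/p)=\varepsilon|H|^{1/2}$. Let $Y$ be the compression of $S$ to the even functions supported on $\{Q=1\}$.
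\begin{enumerate}
\item If $p=2$ and $\dim H=2h$, then $Y$ has the eigenvalues $-\varepsilon$ and $\varepsilon/2$, with multiplicities $(2^h-\varepsilon)(2^{h-1}-\varepsilon)/3$ and $(4^h-1)/3$. The constants belong to $\varepsilon/2$.
\item If $p=3$, then $3Y^2=1+(\varepsilon+\bar\varepsilon)Y$. If $\dim H=2h$ and $\varepsilon=1$, then the eigenvalue $1$ has multiplicity $(3^h-1)(3^{h-1}-1)/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
On even functions $S^2=1$ and $STS=\varepsilon T^{-1}ST^{-1}$. The projection to $\{Q=1\}$ is $P=p^{-1}\sum_j\ee(-j/p)T^j$. Expanding the middle $P$ in $PSPSP$ gives $2Y^2=1-\varepsilon Y$ for $p=2$, and the stated relation for $p=3$. In the two cases $Y$ has size $2^{h-1}(2^h-\varepsilon)$ and $3^{h-1}(3^h-1)/2$, and its diagonal entries are $2^{-h}$ and $-3^{-h}$. The trace gives the multiplicities. The constant function is an eigenvector of $Y$ by Witt's theorem. It is not an eigenvector of $S$, so its eigenvalue has modulus less than one.
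\end{proof}

\section{Meromorphic 2-reflective modular forms}\label{sec:forms}
Put $X_p=\{x\in M_p:Q(x)=1\}$ and $X=\prod_pX_p$. The spin groups of $M$ and of the complement of a root satisfy strong approximation, and the former has the congruence subgroup property \cite{Rag86, PR96}. Hence the roots are dense in $X$, every $m_F$ extends to an even locally constant function on $X$, and $W=W(M)$ is stable under $\prod_p\Spin(M_p)$.

Give $M_p$ volume one. For $x\in X$ and $t\in\{0,\pm1\}$, let $d\sigma$ and $d\sigma_{x,t}$ be the products over $p$ of the local density measures
\[
\lim_{j\to\infty}p^{j}\,\mathbf 1\{Q(y)\equiv1\bmod p^j\}\,dy,\qquad
\lim_{j\to\infty}p^{2j}\,\mathbf 1\{Q(y)\equiv1,\ (x,y)\equiv t\bmod p^j\}\,dy.
\]
With $C_l=(2\pi)^{l/2}/\Gamma(l/2)$ we define
\[
k(m)=\frac{C_{n+2}}{2\sqrt{|G|}}\int m\,d\sigma,\qquad
Bm(x)=\frac{C_{n+1}}{2\sqrt{2|G|}}\sum_{t=-1}^{1}\Big(1-\frac{t^2}4\Big)^{\frac{n-1}2}\int m\,d\sigma_{x,t}.
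\]

\begin{theorem}\label{th:criterion}
An even locally constant function $m$ on $X$ lies in $W$ if and only if
\begin{equation}\label{eq:criterion}
Bm=m+k(m).
\end{equation}
A form $F\in\cR(M)$ has weight $k(m_F)$.
\end{theorem}
\begin{proof}
We use Siegel's volume formula (see \cite{Sie51} and \cite[Theorem I and \S4]{Kud03}). Let $K$ have signature $(l,2)$ with $l\geq3$, let $\phi$ be an even periodic function on $K^\vee$, and let $c>0$. On a neat arithmetic quotient on which it is defined, the divisor $\frac12\sum_{Q(y)=c}\phi(y)y^\perp$ has volume
\[
\tfrac12\,C_{l+2}\,c^{l/2}\,|\det K|^{-1/2}\int_{Q=c}\phi
\]
times the volume of the quotient. Here the integral is taken with the local density measures of $K$, and volumes are computed with the bundle $\lambda$ of forms of weight one.

Let $\Gamma$ be a neat congruence group which fixes $m$ and is trivial modulo $5$. Let $V=\Gamma\backslash\cD(M)$ be the modular variety and $Z$ the divisor $\frac12\sum_r m(r)r^\perp$ on it. Two distinct mirrors $x^\perp$, $y^\perp$ meet if and only if $|(x,y)|\leq1$. So the image $V_x$ of $x^\perp$ is smooth. Its normal bundle is $\lambda^{-1}$, because $x^\perp$ is cut out by a linear form.

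The Baily--Borel boundary has dimension at most one. Hence $n-2$ general members of a very ample multiple of $\lambda$ cut out a smooth projective surface $\Sigma\subset V$. Apply Siegel's formula to $M$ and to $K=M\cap x^\perp$. A root $y$ with $(x,y)=t$ projects to a vector of $K^\vee$ with $Q=1-t^2/4$. We have $|\det K|=2|G|/\dv(x)^2$, and $\sigma_{x,t}$ is $\dv(x)$ times the measure for $K$. Thus on $\Sigma$
\[
Z\cdot\lambda=k(m)\,\lambda^2,\qquad Z\cdot V_x=\big(Bm(x)-m(x)\big)\,\lambda\cdot V_x.
\]
If $Z$ is the divisor of a form of weight $k$, this gives $k=k(m)$ and \eqref{eq:criterion}.

These identities also show that \eqref{eq:criterion} is a linear system over $\QQ$. For the converse we may therefore take $m$ rational. The class $E=Z-k(m)\lambda$ is orthogonal on $\Sigma$ to $\lambda$ and to every $V_x$, so $E^2=0$. By the Hodge index theorem $E$ vanishes in $H^2(\Sigma,\QQ)$. By the Lefschetz theorem \cite[II.1.2]{GM88} it vanishes in $H^2(V,\QQ)$. Since $\Gamma$ has finite abelianization, $H^1(V,\QQ)=0$, and so $E$ is torsion in the Picard group of $V$.
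\end{proof}

\section{The conductor}\label{sec:conductor}
\subsection{Isotropic lines}
For $x\in X_p$ put $x^*=x/2$ if $p=2$ and $x\in2M_2^\vee$, and $x^*=x$ otherwise. Then $x^*$ is primitive in $M_p^\vee$. We call $z$ \emph{admissible} for $x^*$ if it belongs to a standard basis $z,z'$ of a hyperbolic plane in $M_p\cap x^\perp$. For $u\in M_p\cap z^\perp$ we have the Eichler transvection
\[
E(z,u)y=y-(u,y)z+(z,y)u-Q(u)(z,y)z,
\]
which lifts to $\Spin(M_p)$. If $u\in p^jM_p$, it acts trivially on $M_p^\vee/p^jM_p$. If $z$ is admissible for $v=x^*$, there is $w\in M_p\cap z^\perp$ with $(v,w)=1$, and then $E(z,-aw)v=v+az$.

\begin{lemma}\label{lem:lines}
Every $v=x^*$ has admissible vectors. Let $j\geq0$, and let $\phi$ be a locally constant function of $v$ with $\phi(v+p^jz)=\phi(v)$ for all admissible pairs $(v,z)$. Then $\phi(v)$ depends only on $v$ modulo $p^jM_p$.
\end{lemma}
\begin{proof}
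Let $K=M_p\cap x^\perp$. If $x$ splits off, then $K$ is maximal of rank at least five and contains a hyperbolic plane. Otherwise $p=2$ and there is $w$ with $(x,w)=1$. The plane $P=\langle x,w\rangle$ is unimodular, and $P^\perp\subset K$ is maximal of rank $n$. If $P^\perp$ is anisotropic, then $n=4$, its determinant is a square, and it contains some $y$ with $Q(y)=1$. Replacing $w$ by $w+y$ multiplies $\det P$ by a non-square, which makes $P^\perp$ isotropic. So admissible vectors exist. They span $K$, since they include $z$, $z'$ and $y+z-Q(y)z'$ for all $y\in K$ orthogonal to $z,z'$.

Write $\sim$ for the equivalence relation generated by $v\sim v+az$ with $z$ admissible and $a\in p^j\ZZ_p$. It is invariant under $\Orth(M_p)$, and $\phi$ is constant on its classes. Let $v'=v+p^jy$ with $y\in M_p$ and $Q(v')=Q(v)$.

Suppose $j\geq1$. Since $(v,y)=-p^jQ(y)$, the vector $y$ is congruent modulo $p^j$ to a vector of $K$, hence to a sum of admissible vectors. Composing the corresponding transvections gives $v''\sim v$ with $v''\equiv v'$ modulo $p^{j+1}M_p$. Iterating, we get $\phi(v)=\phi(v')$.

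For $j=0$ we follow the proof of Eichler's criterion \cite{GHS09}. The isometries $g$ with $gv\sim v$ form a group. It contains $E(z,u)$ and $E(z',u)$ for all $u\perp z,z'$. Products of these transvections carry any primitive isotropic vector to a multiple of $z$ or $z'$, and then any hyperbolic plane to $\langle z,z'\rangle$. We may thus assume that both $v$ and $v'$ are orthogonal to $z,z'$. Now $g=E(z',v-v')$ satisfies $g(v-z)=v'-z$. Hence $v'\sim v'-z\sim gv\sim v$.
\end{proof}

By the lemma, the classes modulo $p^j$ in $X_p$ are the orbits of the subgroup of $\Spin(M_p)$ which acts trivially on $M_p^\vee/p^jM_p$. Averaging over these subgroups preserves $W$. Therefore
\begin{equation}\label{eq:sum}
W=\bigoplus_{N\geq1}W_N,
\end{equation}
each $W_N$ is spanned by functions $m_F$, and $k(m)=0$ if $m$ has conductor $N>1$.

\subsection{Borcherds products}
Let $m$ be even of conductor $N$. We define two functions on $M^\vee/NM$ by
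\[
\phi_1(r)=m(r)\quad\text{if }\dv(r)=1,\qquad\phi_2(r/2)=m(r)-\phi_1(r)\quad\text{if }\dv(r)=2,
\]
and by zero on all other classes. When $N$ is even, $\phi_2(r/2)=m(r)$.

\begin{proposition}\label{prop:input}
We have $m\in W_N$ if and only if there is an input $f$ on $M(N)$ with principal part $\phi_1q^{-1/N}+\phi_2q^{-1/(4N)}$.
\end{proposition}
\begin{proof}
The Heegner divisor attached to this principal part has multiplicity function $m$. So the condition is sufficient, by \cite[Theorem 13.3]{Bor98} and the existence of rational bases \cite{McG03}.

For the converse we may assume that $m=m_F$. Taking a product of translates, we may assume that $F$ is modular for the stable orthogonal group of $M(N)$. Denote by $b_g(t,v)$ the coefficients of a cusp form $g$ of weight $1+n/2$ for the Weil representation, and consider the functional
\[
\ell(g)=\sum_v\phi_1(v)\,b_g(1/N,v)+\sum_v\phi_2(v)\,b_g(1/(4N),v).
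\]
By \cite[Theorem 1.17]{Bru02}, the input exists if $\ell=0$. Let $g$ represent $\ell$ for the Petersson product. It suffices to show that $\ell(g)=0$.

Bruinier proves that the existence of $F$ forces the Kudla--Millson lift of $g$ to vanish, and he computes the Fourier expansion of this lift (\cite[Theorems 4.23 and 5.9]{Bru02} and \cite[\S4]{Bru14}). Let $z\in M$ be primitive and isotropic. Since $(z,M)=\ZZ$, it defines a cusp of level $N$ of $M(N)$. The vanishing of the coefficients of primitive index at this cusp reads
\begin{equation}\label{eq:vanish}
\sum_{a\bmod N}\ee(a/N)\,b_g(Q(v)/N,\,v+az)=0
\end{equation}
for all $v\in M^\vee\cap z^\perp$ with $Q(v)>0$ and $(v,M\cap z^\perp)=\ZZ$.

In particular \eqref{eq:vanish} holds for $v=r^*$ when $z$ is admissible at every prime. Over $\QQ_p$ the spin group is transitive on the pairs $(x,z)$ with $Q(x)=1$ and $0\neq z\in x^\perp$ isotropic. Indeed, the stabilizer of a pair contains an orthogonal group in $n-1\geq3$ variables. By strong approximation we can prescribe admissible pairs modulo $N$ independently at the primes dividing $2N$.

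Put $b(r)=b_g(Q(r^*)/N,r^*)$, a function defined modulo $N$. We have shown that $b$ is killed by all tensor products of the local versions of \eqref{eq:vanish}. Let $p^j\parallel N$ with $j\geq1$. We may multiply $z$ by units. So a function modulo $p^j$ which is killed by all local functionals has period $p^{j-1}$ along every admissible line. By Lemma \ref{lem:lines} it is defined modulo $p^{j-1}$. For $p\nmid N$ the local functionals are evaluations and have no common kernel. Hence $b$ is a sum of functions defined modulo $N/p$ for $p\mid N$, and $b=0$ if $N=1$.

Finally, $\ell(g)$ is the sum of $b(r)(\phi_1+\phi_2)(r^*)$ over the classes modulo $N$. The second factor has conductor $N$, so $\ell(g)=0$.
\end{proof}

Let $m\neq0$ lie in $W_N$. Let $e_1<\dots<e_d$ be the orders at infinity of the non-zero linear combinations of the components of $f$. We call them the \emph{exponents}. The values of $f$ span the representation generated by $\phi_1$ and $\phi_2$, because there are no holomorphic forms of negative weight. So this representation has dimension $d$, and the $\ee(e_i)$ are the eigenvalues of the translation on it.

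A pure tensor generates the tensor product of the representations generated by its $p$-factors. Also, the Fourier transform of a delta function vanishes nowhere. This gives the following rule.
\begin{itemize}
\item[$(*)$] If $p\nmid N$, the representation generated by $\phi_1\neq0$ has a tensor factor in which every value of $-Q/N$ on $G_p$ occurs as an exponent. The same holds for $\phi_2$ if $p\nmid 2N$. In particular, $G_p\neq0$ forces $p$ to divide the denominator of some $e_i$.
\end{itemize}

\begin{lemma}[cf.\ \cite{Mas07}]\label{lem:wronskian}
For $j\leq d$ we have $e_1+\dots+e_j\leq j(2j-n)/24$. Equality implies $j=d$.
\end{lemma}
\begin{proof}
The form $f\wedge f'\wedge\dots\wedge f^{(j-1)}$ is non-zero, has weight $j(2j-n)/2$, and has order at least $e_1+\dots+e_j$. Suppose this sum is at least $j(2j-n)/24$, and divide the form by $\eta^{j(2j-n)}$. The squared norm of the quotient is invariant, bounded and subharmonic, so the quotient is a constant vector. Thus equality holds, and the $j$-dimensional space defined by this vector contains all values of $f$.
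\end{proof}

\subsection{The extremal conductor}
\begin{proposition}\label{prop:extremal}
Suppose that $N>1$ and $N(n-2)=24$.
\begin{enumerate}
\item If $W_N\neq0$, then the level of $M$ divides $N$.
\item Suppose that the level of $M$ divides $N$ and that $M$ has no half roots. Then $W_N$ is the space of functions $\phi$ on $M/NM^\vee$ for which $\eta^{2-n}\phi$ is an input. It is non-zero if $M=2U\oplus L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lem:wronskian} with $j=1$ gives $f=\eta^{2-n}\phi_1$. So $\phi_1$ is an eigenvector of $S$ supported on $M$, and is therefore invariant under $NM^\vee$. As $Q\equiv1\bmod N$ on its support, we get $NM^\vee\subset M$ and $Q(NM^\vee)\subset N\ZZ$. This proves (1) and one inclusion in (2).

Conversely, let $\eta^{2-n}\phi$ be an input, and let $p\mid N$. The hypotheses imply that no $v\in M\cap pM^\vee$ has $Q(v)\equiv1\bmod N$. Hence $\phi$ vanishes on $pM^\vee$, and by Hensel's lemma every class in its support contains roots. The function $S\phi$ also vanishes on $pM^\vee$, so $\phi$ has sum zero on each class modulo $(N/p)M$. Thus $\phi\in W_N$.

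For $M=2U\oplus L$ the Weil representation is $\CC[(\ZZ/N)^2]^{\otimes2}\otimes\CC[L/NL^\vee]$. The first factor is a permutation representation which contains the regular representation of $\SL_2(\ZZ/N)$. On the second factor the preimage of $\Gamma(N)$ acts by the multiplier of $\eta^{n-2}$. Indeed, both are trivial for even $n$, and both are the theta multiplier for $n=5$. So the character of $\eta^{n-2}$ occurs in the tensor product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conductor}]
If $W_N\neq0$, then $-1/N\leq e_1\leq(2-n)/24$. With \eqref{eq:sum} and Proposition \ref{prop:input} this proves the first two assertions. The bound is attained by $\Phi_{12}$ for $N=1$. For $N=2,3,4,6,8,12$ apply Proposition \ref{prop:extremal} to $L=E_8\oplus D_4$, $E_8$, $D_6$, $D_4$, $A_3$, $A_2$ respectively.
\end{proof}

\section{Classification of meromorphic 2-reflective modular forms}\label{sec:class}
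In this section $n\geq7$, so $N\leq4$. All decimal bounds are rounded outwards.

\begin{lemma}\label{lem:e2}
Let $0\neq m\in W_N$.
\begin{enumerate}
\item We have $\phi_1\neq0$. So $m$ is determined by its values on the roots of divisor one.
\item If $N>1$ and $N(n-2)<24$, then $d\geq2$ and $e_2\leq\frac1N+\frac{4-n}{12}$, with equality only if $d=2$. Moreover $e_2=-\frac1{4N}$ if $\phi_2\neq0$, and $e_2\geq0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\phi_1=0$, then $e_1=-1/(4N)$. Lemma \ref{lem:wronskian} gives $N=1$, $n\leq8$, and all exponents lie in $\{-1/4,0\}$. By $(*)$, $G$ is a $2$-group of signature $5$ or $6$. It is thus $D_4\oplus A_1$ or $D_5\oplus A_1$, and $\phi_2$ is a multiple of a delta function. But $Q$ takes more than two values on $G$, a contradiction.

In (2), suppose $d=1$. Then $\eta^{24/N}f$ is a scalar holomorphic form on $\SL_2(\ZZ)$ with trivial character and weight strictly between $0$ and $4$, which is impossible. The rest is Lemma \ref{lem:wronskian}.
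\end{proof}

\subsection{Conductor one}
\begin{proposition}\label{prop:one}
The column $w_1$ of Theorem \ref{th:main} is correct, and $W_1=0$ for all other $M$. A non-zero $W_1$ is spanned by a strictly positive function.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:e2}, $w_1\leq1$. Let $m\in W_1$ be equal to $1$ on the roots of divisor one. Let $x$ be a root of divisor two, if there is one, and let $y$ be a root in a hyperbolic plane orthogonal to $x$. The discriminant form of the complement of $y$, or of $\langle x,y\rangle$, has a summand of order two. Its length is at most $4$, respectively $3$, and at most $2$ at odd primes. By \cite[Theorem 1.10.1 and Corollary 1.13.3]{Nik80} this complement contains $2U$. So $M=2U\oplus L$, where $L$ contains $y$, and also $x$ if $x$ exists.

Let $c(0,v)$ be the coefficients of the $q^0$-term of the Jacobi form attached to $f$. By \cite[Lemma 4.3]{Wan24} there is a constant $C$ with $\sum_vc(0,v)(v,\zeta)^2=2C(\zeta,\zeta)$ for all $\zeta\in L$. A root of divisor two in $L$ is orthogonal to all roots of $L$ not proportional to it. Taking $\zeta=y$ gives $C\geq2$, and taking $\zeta=x$ gives $m(x)=2C-3\geq1$.

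Thus $m>0$ and $M$ has a holomorphic 2-reflective form. Conversely, the divisor of any holomorphic form has a non-zero component in $W_1$. The lattices $2U\oplus L$ with a holomorphic 2-reflective form, where $L$ has roots, are listed in \cite[Theorem 1.2]{Wan24}. The maximal ones with $n\geq7$ are our $18$ lattices. The forms are quasi pull-backs of $\Phi_{12}$, and their weights are given in \cite[Theorem 6.2]{Wan24}.
\end{proof}

\subsection{Local densities at 2}
The group $H=M/(M\cap2M^\vee)$ is a symplectic space over $\FF_2$, of dimension $2h$ say. The subgroup $\Delta=\{\nu\in G[2]:2Q(\nu)=0\}$ has index at most two in $G[2]$, and $Q(\nu)=1/2$ for $0\neq\nu\in\Delta$. Let $\gamma_0$ be the mean of $(-1)^{Q(u)}$ over $M_2$. For $0\neq\nu\in\Delta$ let $\gamma_\nu$ be the mean of $(-1)^{Q(u)-1/2}$ over $\nu+M_2$.

Such a Gauss sum has modulus $2^{-h}$ if the summand is invariant under $M\cap2M^\vee$, and vanishes otherwise. Thus $\gamma_0=0$ unless $\Delta=G[2]$. For $\nu\neq0$ we have $\gamma_\nu=0$ unless $G_2$ is $D_j$, $2A_1$ or $2E_7$.

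\begin{lemma}\label{lem:mass}
Let $x,y\in X_2$. The mass of the class of $y$ modulo $2$ under the $2$-adic factor of $\sigma_{x,t}$ is
\[
2^{-n}\dv(x)\dv(y)^{1-n}\quad\text{if }(x,y)\equiv t\bmod 2\dv(x)\dv(y),
\]
and zero otherwise, with one exception. If $\dv(x)=1$ and $y\equiv x+2\nu$ with $\nu\in\Delta$, the mass is $2^{1-n}(1+2\gamma_\nu)$ when $t=0$ and $\nu\neq0$, and zero otherwise.
\end{lemma}
\begin{proof}
The congruence is necessary. When it holds and we are not in the exceptional case, $x^*$ and $y^*$ are independent modulo $2M^\vee$, and Hensel's lemma gives the formula.

In the exceptional case write $y=x+2u$ with $u\in\nu+M_2$. Then $t=0$, and the equations become $Q(u)=1/2$ and $(x,u)=-1$. This change of equations has determinant $8$, and the new equations are smooth modulo $2$. Their density is the mean of $(1+(-1)^{Q(u)-1/2})(1-(-1)^{(x,u)})$. The substitution $u\mapsto u+x$ shows that this mean is $1+2\gamma_\nu$. The class of $y$ has volume $2^{-n-2}$, and the formula follows.
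\end{proof}

\subsection{Conductor two}
\begin{proposition}\label{prop:two}
The column $w_2$ of Theorem \ref{th:main} is correct, and $W_2=0$ for all other $M$.
\end{proposition}
\begin{proof}
For $n=14$, Proposition \ref{prop:extremal} gives $G=D_4$, and $W_2$ consists of the eigenvectors of $S$ on $H$ supported on $\{Q=1\}$. Lemma \ref{lem:finite} with $h=7$ and $\varepsilon=-1$ gives $w_2=2795$.

For $n<14$, Lemma \ref{lem:e2} gives $n\leq11$. If there are no half roots, it gives $n\leq10$, and for $n=10$ it gives $G=G_2$ by $(*)$. Write $|G|=\delta|G_2|$.

\smallskip
\textbf{(1) The equations.} Regard $\phi=\phi_1$ and $\psi=2^{-n/2}\phi_2$ as functions on $M_2^\vee/2M_2$. Let $P_1$ and $P_2$ be the restrictions to the classes of roots of divisor one and of half roots. Let $\tau_\nu$ be translation by $2\nu$. Let $\alpha_t=\prod_{p>2}\alpha_{p,t}$, where $\alpha_{p,t}$ is the total mass of $\sigma_{x,t}$ at $p$. Put
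\begin{gather*}
a=\frac{\pi^{(n+1)/2}\,\alpha_0}{2\,\Gamma(\frac{n+1}2)\sqrt\delta},\qquad b=2\Big(\frac34\Big)^{\frac{n-1}2}\frac{\alpha_1}{\alpha_0}\,a,\qquad u=2^{1-n/2},\\
J=\frac1{2\sqrt{|G_2|}}\Big(-1+\sum_{0\neq\nu\in\Delta}(1+4\gamma_\nu)\tau_\nu\Big).
\end{gather*}
The function $m$ has sum zero on each class modulo $1$. So its sum over the classes with $(x^*,y^*)$ even, or odd, is $\pm\frac12$ times its sum against $\ee((x^*,y^*)/2)$. Terms with half-integral $(x^*,y^*)$ cancel because $m$ is even. By Lemma \ref{lem:mass}, equation \eqref{eq:criterion} becomes
\begin{equation}\label{eq:two}
\phi=(a-b)P_1S\phi+ua\,J\phi+ua\,P_1S\psi,\qquad \psi=ua\,P_2S\phi+u^2a\,P_2S\psi.
\end{equation}

\smallskip
\textbf{(2) Bounds.} For odd $p$ the unimodular part of $M_p\cap x^\perp$ has rank $\rho=n+1-v_p(\delta)$. Counting solutions modulo $p$ gives $|\alpha_{p,t}-1|=p^{-\lfloor\rho/2\rfloor}$ unless $(p,t)=(3,1)$. In that case $|\alpha_{3,1}-1|$ is at most $3^{1-\rho}$ for odd $\rho$, and at most $3^{1-\rho}+2\cdot3^{-\rho/2}$ for even $\rho$. Multiplying, we obtain:
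\begin{itemize}
\item in all cases $0.95\leq\alpha_0\leq1.051$ and $0.91\leq\alpha_1\leq1.093$, and $\alpha_1\geq0.962$ if $n\geq8$;
\item if $n=7$ and $\delta\leq7$, then $\alpha_0\leq1.04$ and $\alpha_1\geq0.966$;
\item if $n\geq9$, or $n=8$ and $\delta\leq7$, then $|\alpha_0-1|\leq0.015$ and $|\alpha_1-1|\leq0.028$;
\item if $n=8$ and $\delta\in\{1,7\}$, then $\alpha_1\geq0.997$.
\end{itemize}
Hence $a>b$, and we have the following upper bounds.
\[
\begin{array}{l|ccccc}
n&7&8&9&10&11\\ \hline
(a-b)\sqrt\delta\ \text{ for }\delta\leq7&1.83&2.27&2.55&2.50&2.22\\
(a-b)\sqrt\delta\ \text{ for }\delta\geq9&2.30&2.59&2.55&2.50&2.22\\
ua\sqrt\delta&1.51&0.98&0.58&0.33&0.18
\end{array}
\]

\smallskip
\textbf{(3) Reduction to $H$.} Write $\phi=\phi'+\phi''$, where $\phi'$ is the average of the $\tau_\nu\phi$. Then $S\phi'$ is supported over $\Delta^\perp\subset G$, and $S\phi''$ over its complement. In particular $P_1S\phi''=0$. Also $J$ is negative definite on the complement of the invariants.

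If $G_2$ is not $2A_1$ or $3A_1$, all half roots lie over $\Delta^\perp$. Then $\phi''=uaJ\phi''$, so $\phi''=0$. If $G_2$ is $2A_1$ or $3A_1$, no half root lies over $\Delta^\perp$, and $(\phi'',\psi)$ solves \eqref{eq:two}. It follows that $\|\phi''\|\leq ua\|\psi\|$ and $(1-u^2a)\|\psi\|\leq ua\|\phi''\|$. Here the signature forces $\delta\geq3$, so $(ua)^2+u^2a<0.92$. Hence $\phi''=\psi=0$.

Thus $\phi$ is a function on $H$ with sum zero. If $\Delta=G[2]$, then $Q$ descends to $H$ and $\phi$ lives on $\{Q=1\}$. Otherwise $\phi$ lives on $H\setminus\{0\}$. On $M$ we have
\[
S\phi=|\Delta|\,\big(|G[2]|\,|G_2|\big)^{-1/2}S_H\phi,
\]
where $S_H$ is the Fourier transform of $H$. On the functions on $H\setminus\{0\}$ with sum zero, $S_H$ has the eigenvalues $\pm1$ with multiplicities $2^{h-1}(2^h\pm1)-1$.

If $\psi\neq0$, there is a single class $\mu$ of half roots. Inner products within $\mu$ are half-integral, so $P_2S\psi=0$ and $\psi=uaP_2S\phi$. Normalize $\|\phi\|=1$, and put $s=\langle S\phi,\phi\rangle$, $c=\|P_2S\phi\|^2$ and $J\phi=\kappa\phi$. Then
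\begin{equation}\label{eq:scalar}
1=(a-b)s+ua\kappa+(ua)^2c,
\end{equation}
with the following values.
\[
\renewcommand\arraystretch{1.15}
\begin{array}{l|c|c|c}
G_2&s&\kappa&c\\ \hline
0&-\varepsilon,\ \varepsilon/2&-1/2&0\\
D_4&-\varepsilon,\ \varepsilon/2&1/2&0\\
D_j&-\varepsilon/\sqrt2,\ \varepsilon/\sqrt8&\gamma_\nu&0\\
E_7&\pm1/2&-1/\sqrt8&0\\
2A_1,\ 2E_7&\pm1/2&\gamma_\nu&0\\
3A_1&\pm1/2&1/\sqrt8&0\\
A_1&\pm1/2&-1/\sqrt8&(1+2\varepsilon s)/4\\
D_4\oplus A_1&\pm1/2&1/\sqrt8&(1+2\varepsilon s)/4\\
D_j\oplus A_1&\leq1/\sqrt8&0&\leq1/4
\end{array}
\]
In the first three rows $\varepsilon$ is the sign of $(H,Q)$. In every row but the last the operators commute, and we take $\phi$ to be an eigenvector of $P_1S$.

We verify the last three values of $c$. Let $x$ be a root of divisor two. Translation by $x$ changes the parity of $Q$ on $M$, so half of $\|S\phi\|^2$ lies where $(x,v)$ is odd. In the last row, $S\phi$ has the same norm on the two classes in $\mu+\Delta$, because it is invariant under $2M^\vee$. This gives $c\leq1/4$. In the other two rows that half lies over $\mu$. There $x^\perp$ induces a quadratic form on $H$, whose sign we call $\varepsilon$. For $y\in M\cap x^\perp$ the value $S\phi(x/2+y)$ is proportional to $S_HT\phi(y)$. Since $S_H\phi=2s\phi$ and $S_HTS_H=\varepsilon TS_HT$, this is supported where $(-1)^{Q(y)}=2\varepsilon s$. The half roots are the classes with $Q(y)$ even, which gives $c$. The sum of $S\phi$ over $\mu$ is zero, as $\phi$ vanishes on $2M^\vee$. So outside the last row, \eqref{eq:scalar} is also sufficient for an eigenvector to give an element of $W_2$.

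\smallskip
\textbf{(4) The case $\delta\geq3$.} If $s\leq1/2$, the two tables bound the right side of \eqref{eq:scalar} by $0.94$. For $n=7$ and $\delta=3$ we use here that $G_2$ has signature $3$ modulo $4$, so that $c=0$. Hence $s>1/2$. Then we are in the first three rows, and $n\leq9$.

For $n=7$ we have $s=1/\sqrt2$ and $\kappa\leq1/16$, and the right side is less than $0.81$.

For $n=9$ we have $s=1/\sqrt2$ and $\sqrt\delta<1.83$, so $\delta=3$. The function $\phi$ lives on a subquotient $H\oplus\ZZ/2$ of $M_2^\vee/2M_2$, where $\ZZ/2$ is the form $A_1$ or $E_7$, and its factor on $H$ spans a character. So $d=4$, and the exponents are congruent to $-\frac12+\{0,\pm\frac14\}+\{0,\pm\frac13\}$. Thus $e_2\geq1/12$, contrary to Lemma \ref{lem:e2}.

For $n=8$ we have $s=1$, $\delta\equiv3\bmod4$ and $\sqrt\delta\leq3.08$. If $\delta=7$, the right side is at most $\frac{17}{16}a-b<0.99$. If $\delta=3$ and $G_2=D_4$, it equals $\frac{17}{16}a-b>1.2$. Only $M=2U\oplus E_6$ remains.

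\smallskip
\textbf{(5) The case $\delta=1$.} There are two lattices for each $n$. The lattice $L=D_9$ has $n=11$ and no half roots, so it is excluded. For $L=D_7\oplus A_1$ the right side of \eqref{eq:scalar} is less than $0.92$. For $L=D_7$ it is less than $0.93$ if $s\leq1/\sqrt8$, and greater than $1.4$ if $s=1/\sqrt2$. For $L=D_5\oplus A_1$ we have $\alpha_{3,0}=80/81$, so $\alpha_0\leq0.99$ and the right side is less than $0.9$.

\smallskip
\textbf{(6) The seven remaining lattices.} Let $p\nmid2\delta$. For odd $n$ we have $\alpha_{p,t}=1-\chi(p)p^{-(n+1)/2}$, where $\chi$ is the discriminant character of $x^\perp$, except that $\alpha_{3,1}$ has the extra factor $1+\chi(3)3^{(1-n)/2}$. For even $n$ we have $\alpha_{p,t}=1+\chi_t(p)p^{-n/2}$, where $\chi_0$ and $\chi_1$ belong to the complements of $2A_1$ and $A_2$, except that $\alpha_{3,1}=1-3^{-n}$. For $L=E_6$ we have $\alpha_{3,0}=82/81$ and $\alpha_{3,1}=1-2\cdot3^{-4}-3^{-7}$. The classical values of Dirichlet $L$-functions give the table below. Its column $s$ lists the solutions of \eqref{eq:scalar}.
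\[
\renewcommand\arraystretch{1.15}
\begin{array}{l|c|c|c|c|c|c}
L&a&b&h&&s&w_2\\ \hline
E_8\oplus A_1&4&61/32&6&\varepsilon=1&1/2&2079\\
E_8&160/31&88/31&6&\varepsilon=1&1/2&1364\\
E_7&32/5&4&5&&1/2&527\\
E_6&368/85&52/17&5&\varepsilon=-1&1&187\\
D_6&128/17&92/17&4&\gamma_\nu=-1/16&1/2&135\\
D_5&64\sqrt2/11&52\sqrt2/11&4&\varepsilon=-1,\ \gamma_\nu=-1/16&1/\sqrt2&51\\
D_4\oplus A_1&8&7&3&\varepsilon=-1&\pm1/2&35+27
\end{array}
\]
In each case $W_2$ is the sum of these eigenspaces of $P_1S$ on the functions on $H$ with sum zero. The dimensions follow from Lemma \ref{lem:finite} and step (3).
\end{proof}

\subsection{Conductor three}
\begin{proposition}\label{prop:three}
The column $w_3$ of Theorem \ref{th:main} is correct, and $W_3=0$ for all other $M$.
\end{proposition}
\begin{proof}
A function of conductor three is a tuple $\beta=(\beta_0,\beta_\mu)$, indexed by the classes modulo $1$. Its entries are even functions with sum zero on $\{Q=1\}\subset M/3M$. Put $\bar M=M/(M\cap3M^\vee)$ and $\delta=|G|/|G_3|$.

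For $n=10$, Proposition \ref{prop:extremal} gives $L=E_8$. For $n=9$, Lemma \ref{lem:e2} gives $\phi_2\neq0$ and $d=2$. By $(*)$ we get $G_2=A_1$ and $\delta=2$, so $L=E_6\oplus A_1$. In both cases $\beta_0$ spans a character, and is therefore a function on $\bar M$.

\smallskip
\textbf{(1) The equation for $n=7,8$.} We compute at $3$ as in Lemma \ref{lem:mass}. A class modulo $3$ with $(x,y)\equiv t$ has mass $3^{-n}$. The exceptions are the classes $\mp x+3\nu$ for $t=\pm1$ and $\nu\in G_3$. These have mass $3^{1-n}$ if $Q(\nu)=1/3$, and zero otherwise. Put $\omega_\nu=2$ in the first case and $\omega_\nu=-1$ in the second. Let $Y$ be the compression to $\{Q=1\}$ of the Fourier transform of $M_3^\vee/3M_3$. Put $Z=3^{-n/2}|G_3|^{-1/2}\sum_\nu\omega_\nu\tau_\nu$, where $\tau_\nu$ is now translation by $3\nu$. Then \eqref{eq:criterion} reads
\begin{equation}\label{eq:three}
\sqrt\delta\,\beta=\big(a\,I_0\otimes Y+b\,I_1\otimes(Z-Y)\big)\beta.
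\end{equation}
Here $I_t$ is the matrix of $2$-adic masses of the classes modulo $1$, and
\[
a=\frac{C_{n+1}}{\sqrt2\,3^{n/2}}\prod_{p\geq5}\alpha_{p,0},\qquad b=\Big(\frac34\Big)^{\frac{n-1}2}\frac{C_{n+1}}{\sqrt2\,3^{n/2}}\prod_{p\geq5}\alpha_{p,1}.
\]
The products lie between $0.987$ and $1.013$. So $a\leq3.979$ and $1.635\leq b\leq1.679$ for $n=7$, while $a\leq2.971$ and $1.057\leq b\leq1.086$ for $n=8$.

Summing Lemma \ref{lem:mass} gives the entries of $I_t$. Let $\dv(x)=1$. Then $\sigma_{x,1}$ has mass $1-2\gamma_0\in[\frac78,\frac98]$, all of it on roots of divisor one. The measure $\sigma_{x,0}$ has mass $2^{1-n}$ on each class $\mu$, and mass
\[
1+2^{-n}\Big(2|\Delta|-|G[2]|-2+4\sum_{\nu\neq0}\gamma_\nu\Big)\leq1+2^{1-n}
\]
on the roots of divisor one. If half roots exist, the latter mass is at most $1$ and $\gamma_0=0$. Let $\dv(x)=2$. Then $\sigma_{x,1}=0$. The measure $\sigma_{x,0}$ has mass at most $9/4$ on the roots of divisor one, and at most $2^{3-n}$ on each of the other classes $\mu$, of which there are at most two. It has no mass on the class of $x$.

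\smallskip
\textbf{(2) Bounds.} On the complement of the $\tau_\nu$-invariants we have $Y=0$ and $\|Z\|\leq6\cdot3^{-n/2}$, so \eqref{eq:three} has only the zero solution there. Hence $\beta$ lives on $\bar M$, where $Z$ is a scalar with $|Z|\leq3^{(1-n)/2}$. We may assume that $Y\beta=s\beta$. By Lemma \ref{lem:finite}, $|s|\in\{1,1/3\}$ if $\dim\bar M$ is even, and $|s|=1/\sqrt3$ if it is odd. Put $w=|s|/\sqrt\delta$.

If half roots exist, we bound $\beta_\mu$ in terms of $\beta_0$ by \eqref{eq:three} and obtain
\[
1\leq(a-b)w+\frac{27\cdot2^{-1-n}(aw)^2}{1-2^{4-n}aw}+\frac{3^{(1-n)/2}\,b}{\sqrt\delta}.
\]
Otherwise we obtain $1\leq\big((1+2^{1-n})a-\frac78b\big)w+\frac98\,3^{(1-n)/2}b/\sqrt\delta$. For $n=7$ the number $\delta$ is even, and both right sides are less than $0.99$ when $w\leq1/\sqrt{10}$. For $n=8$ both are less than $0.8$ when $w\leq1/\sqrt8$. So $w$ exceeds these bounds.

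\smallskip
\textbf{(3) The lattices.} If $|s|=1$, then $\beta_0$ spans a character. If $\dim\bar M$ is odd, the centre of $\SL_2(\FF_3)$ acts non-trivially on the even functions on $\bar M$. They then decompose into two-dimensional irreducible representations. We may assume that $\beta_0$ generates one of these, with exponents $\{-\frac13,0\}$ or $\{-\frac13,\frac13\}$.

Let $n=8$. Without half roots, Lemma \ref{lem:e2} shows that the exponents are $-\frac13$ and $0$. So $\delta=1$ and $L=E_6$. With half roots we have $4\mid\delta$. So $\delta=4$, $|s|=1$ and $L=2A_2\oplus2A_1$.

Let $n=7$ and $|s|=1$. Then $\delta\in\{2,4,8\}$ and $|G_3|=3$, so $G_2$ is $E_7$, $D_3$, $D_7$ or $3A_1$. The exponents lie in $-\frac13-3Q(G_2)+\ZZ$. In the first two cases this gives $e_2\geq1/6$, contrary to Lemma \ref{lem:e2}. The other two cases are $L=L_{12}$ and $L=A_2\oplus3A_1$.

Let $n=7$ and $|s|=1/\sqrt3$. Then $\delta=2$ and $L=2A_2\oplus A_1$. The type $\{-\frac13,\frac13\}$ would give $e_1+e_2+e_3\geq-\frac13-\frac1{12}+\frac13>-\frac18$, contrary to Lemma \ref{lem:wronskian}.

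\smallskip
\textbf{(4) Existence.} In each remaining case the representation generated by $\phi_1$ is the one spanned by the values of $\eta^{-8}\Theta_R$. Here $\Theta_R$ is the vector-valued theta series of the following lattice.
\[
\begin{array}{c|ccccc|cc}
L&E_8&E_6\oplus A_1&2A_2\oplus2A_1&A_2\oplus3A_1&L_{12}&E_6&2A_2\oplus A_1\\ \hline
R&0&A_1&2A_1&3A_1&A_3&A_2&A_2\oplus A_1\\
\dim\bar M&12&10&8&8&8&9&7
\end{array}
\]
Indeed, $(G_2,-3Q)$ is the $2$-part of the discriminant form of $R$, and the factors at $3$ have the same exponents. We obtain an input with principal part $\beta_0q^{-1/3}$ on $M$ and $2\beta_0q^{-1/12}$ on each class $\mu$. So every $\beta_0$ of the indicated type with sum zero occurs, with $\beta_\mu=3\beta_0$.

In the first five cases Milgram's formula gives $\varepsilon=1$ for $\bar M$. The sum of $\beta_0$ is automatically zero, and Lemma \ref{lem:finite} gives $w_3=22022,\ 2420,\ 260,\ 260,\ 260$.

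In the last two cases $\dim\bar M=2l+1$ and $\varepsilon=-i$. The even functions on $\{Q=0\}$, $\{Q=1\}$ and $\{Q=2\}$ have dimensions $(9^l+1)/2$, $(9^l-3^l)/2$ and $(9^l+3^l)/2$. Hence the type $\{-\frac13,0\}$ has multiplicity $(3^l-1)^2/4$. The constant function on $\{Q=1\}$ is of this type, because the functions of the other type have sum zero. Removing it gives $w_3=1599$ and $168$.
\end{proof}

\subsection{Conductor four}
\begin{proposition}\label{prop:four}
We have $w_4=5355$ for $L=D_6$ and $w_4=1260$ for $L=D_4\oplus A_1$. For all other $M$ we have $W_4=0$.
\end{proposition}
\begin{proof}
For $n=8$, Proposition \ref{prop:extremal} gives $L=D_6$. It also shows that $w_4$ is the multiplicity in $\CC[M/4M^\vee]$ of the character $\xi$ with $\xi(T)=i$.

Let $n=7$. The components of $\eta^6f$ are holomorphic of weight $1/2$. By Serre--Stark and Skoruppa \cite{SS77, Sko85}, the forms of weight $1/2$ for congruence subgroups are a direct sum of pairwise non-isomorphic irreducible $\Mp_2(\ZZ)$-modules. Each consists of combinations of the series $\sum_{j\equiv j_0\,(2t)}q^{j^2/4t}$ for one $t\geq1$, and contains a form of order $1/(4t)$. The only order in $(0,1/4)$ that $\eta^6f$ allows is $3/16$. Hence only $t=1$ occurs, the exponents are $-1/4$ and $0$, and $\phi_2=0$.

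By $(*)$, $L$ is $D_5$ or $D_4\oplus A_1$. Under the Weil representation, $\phi_1$ generates the Weil representation $\xi$ of $A_1$. So $S\phi_1$ is a non-zero multiple of $\phi_1$ plus a function supported on $Q\equiv0\bmod4$. It is also invariant under $4M^\vee$. For $L=D_5$ this is impossible, since $4M^\vee$ contains vectors with $Q\equiv2\bmod4$. Thus $L=D_4\oplus A_1$, and $\phi_1$ lives on $M/4M^\vee$. Conductor four means that $\phi_1$ and $S\phi_1$ vanish on $2M^\vee$. Conversely, every such copy of $\xi$ gives an input $\eta^{-6}\Theta_{A_1}$. So $w_4$ is the multiplicity of $\xi$ in the largest subrepresentation which vanishes on $2M^\vee$.

In both cases $M/4M^\vee\cong H_0/4H_0\oplus G$, where $H_0$ is an even unimodular $\ZZ_2$-lattice of rank $2h$, with $h=4$ or $3$. The space $\Xi=\operatorname{Hom}(\CC[G],\xi)$ is a representation of $\SL_2(\ZZ/4)/\{\pm1\}\cong\mathfrak S_4$. Its character vanishes on involutions. At the identity, the $4$-cycles and the $3$-cycles it takes the values $(4,-2,1)$ for $n=8$ and $(16,-4,1)$ for $n=7$. The subgroup $2H_0/4H_0$ is isotropic and self-dual, so the even functions on $H_0/4H_0$ have the character values $((16^h+4^h)/2,\,4^h,\,1)$ at these classes. The multiplicities of $\xi$ are therefore
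\[
\frac{4\cdot32896-12\cdot256+8}{24}=5355,\qquad\frac{16\cdot2080-24\cdot64+8}{24}=1323.
\]

For $n=7$ we must remove the part generated by the functions supported on $2H_0/4H_0$. This part is the orthogonal sum of a trivial representation and of $63$ representations $\langle1_y,T1_y,S1_y\rangle$, where $1_y$ is the indicator of a non-zero class $y\in H_0/2H_0$. Their character values are $(1,1,1)$ and $(3,1,0)$, which pair with $\Xi$ to give $0$ and $1$. Hence $w_4=1323-63=1260$.
\end{proof}

\subsection{Final classification}
\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:conductor}, $W=W_1\oplus\dots\oplus W_4$. So $\cR(M)$ embeds in the integer-valued functions on a finite set, and is free of rank $\dim W$. Now apply Propositions \ref{prop:one}, \ref{prop:two}, \ref{prop:three} and \ref{prop:four}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:12}]
Apply Theorem \ref{th:main} to a maximal overlattice $M_0$ of $M$. If $n=14$ we obtain (b). Otherwise $m_F$ is a non-zero integral multiple of the positive generator of $W_1(M_0)$. So $M$ contains all roots of $M_0$. These generate $M_0$, because $M_0$ contains $2U$.
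\end{proof}

\section{Further remarks and open questions}\label{sec:open}
\begin{remark}
The simplest forms in signature $(14,2)$ arise as follows. Let $M=2U\oplus E_8\oplus D_4$, and let $I\subset M/2M^\vee$ be a totally singular subspace of dimension six. Then $I^\perp/I$ is an anisotropic plane. The function $\phi$ with values $1,-1,0$ on its three non-zero classes, and zero elsewhere, is fixed by $S$. The Borcherds product of $\eta^{-12}\phi$ has weight zero and has simple zeros and poles, all on mirrors.
\end{remark}

\begin{remark}
Let $n\geq12$ and $n\neq14$. By Corollary \ref{cor:12}, the images of the mirrors are linearly independent in the rational Picard group of $\Gamma\backslash\cD(M)$, for every even lattice $M$ and every subgroup $\Gamma$ of finite index.
\end{remark}

The explicit classification above stops at $n=7$, and we do not settle the following questions.
\begin{enumerate}
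\item What are the groups $\cR(M)$ for $4\leq n\leq6$? For each $M$, Theorems \ref{th:conductor} and \ref{th:criterion} reduce the computation of $W(M)$ to a finite linear system. The conductor can now be as large as $12$, and we have not carried out the enumeration.
\item Does Theorem \ref{th:conductor} hold for $n=3$, with $N\leq24$? In that case the complement of a root may be anisotropic, and Lemma \ref{lem:lines} fails.
\end{enumerate}

\end{document}
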